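\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.74,0.78}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\rP}{\mathrm P}
\newcommand{\rE}{\mathrm E}
\newcommand{\hP}{\hat{\mathrm P}}
\newcommand{\hE}{\hat{\mathrm E}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\htau}{\hat\tau}
\newcommand{\ha}{\hat\alpha}
\newcommand{\hK}{\hat K}
\newcommand{\hu}{\hat u}
\newcommand{\hd}{\hat\delta}
\newcommand{\hmu}{\hat\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

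\begin{document}

\title[The Harris criterion for pinning on a renewal set]{The Harris criterion for the pinning model with disorder given by a renewal set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the pinning model with loop exponent $\alpha>0$ whose disorder is the indicator function of an independent renewal set with loop exponent $\ha>1$. Correlations are non-summable when $\ha\le2$. We prove that, for every $\ha>1$, the quenched and annealed critical points differ at all temperatures if and only if two independent copies of the polymer have infinitely many common contacts. Otherwise the two free energies are comparable at weak disorder. We find the exact order of the critical point shift for $\alpha>1/2$, and of its logarithm for $\alpha=1/2$. We also prove a quadratic smoothing inequality for every $\ha>1$. These results settle a conjecture of Cheliotis, Chino and Poisat: it holds when $\ha\ge2$ or $\alpha\ge1$, and it fails in the rest of its range.
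\end{abstract}
\maketitle

\section{Introduction}

This paper decides when disorder is relevant for a polymer pinned on a random renewal set, a model introduced by Cheliotis, Chino and Poisat \cite{CCP}. We begin with the general framework, for which \cite{Gi} is a reference, and then describe the environment. Numbered statements of \cite{CCP} refer to its arXiv version.

\subsection{General set-up}

Let $\tau=(\tau_k)_{k\ge0}$ be a recurrent renewal process with law $\rP$ and $\tau_0=0$, such that
\begin{equation}\label{eq:K}
K(n):=\rP(\tau_1=n)=L(n)\,n^{-(1+\alpha)},\qquad n\ge1,
\end{equation}
where $\alpha>0$ and $L$ is slowly varying. We view $\tau$ as a set and write $\delta_n=\ind_{\{n\in\tau\}}$ and $u(n)=\rP(n\in\tau)$. Given a disorder sequence $\omega$, $\beta\ge0$ and $h\in\mathbb R$, the partition function is
\[
Z_{n,\beta,h}=\rE\Big[e^{\sum_{k=1}^n(h+\beta\omega_k)\delta_k}\,\delta_n\Big],
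\]
and $\rP_{n,\beta,h}$ is the associated Gibbs measure. The quenched free energy is $F(\beta,h)=\lim_n n^{-1}\log Z_{n,\beta,h}\ge0$. The annealed free energy $F^a(\beta,h)$ is obtained by averaging $Z_{n,\beta,h}$ over $\omega$ before taking the logarithm. The critical points are
\[
h_c(\beta)=\inf\{h:F(\beta,h)>0\},\qquad h_c^a(\beta)=\inf\{h:F^a(\beta,h)>0\}.
\]
Jensen's inequality gives $F\le F^a$, so $h_c^a\le h_c$. Disorder is called relevant when it shifts the critical point or changes the order of the transition.

\subsubsection{The Harris criterion}
For i.i.d.\ disorder with exponential moments, the argument of Harris \cite{Ha} predicts that weak disorder is irrelevant if $\alpha<1/2$ and relevant if $\alpha>1/2$. This has been proved: see \cite{Al,To1,La} for irrelevance, \cite{GT} for the smoothing of the transition, and \cite{DGLT,AZ} for the shift. After \cite{GLT}, Berger and Lacoin \cite{BL} completed the marginal case. They showed that there is a shift for all $\beta>0$ if and only if $\sum_n u(n)^2=\infty$.

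\subsubsection{Correlated disorder: earlier work}
Weinrib and Halperin \cite{WH} predicted that, if covariances decay like $n^{-\xi}$ with $\xi<1$, the threshold moves from $1/2$ to $\xi/2$. Finite-range correlations were studied in \cite{Po}. For Gaussian disorder with summable correlations, smoothing is known, and so is the shift when $\rE\tau_1<\infty$ \cite{Be1,BP}; see \cite{GLZ} for the localized phase. With non-summable Gaussian correlations the transition disappears \cite{Be1}, and the prediction has been approached through scaling limits \cite{LSWZ,SWW}. Environments with long attractive stretches are treated in \cite{BL0,Be2}.

\subsection{Scope of the paper}

Let $\htau$ be a second recurrent renewal process with law $\hP$, started at $0$ and independent of $\tau$. We take $\omega_n=\hd_n:=\ind_{\{n\in\htau\}}$ and assume throughout that, for some $\ha>1$ and $0<c\le C<\infty$,
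\begin{equation}\label{eq:hK}
c\,n^{-(1+\ha)}\le \hK(n):=\hP(\htau_1=n)\le C\,n^{-(1+\ha)},\qquad n\ge1 .
\end{equation}
We put $\hmu=\hE\htau_1<\infty$ and $\hu(n)=\hP(n\in\htau)$. The law $\hP$ is that of the stationary version of $\htau$ conditioned on $0\in\htau$. By Kingman's theorem, the limit defining $F$ therefore exists $\hP$-a.s.\ and in $L^1$, and it is the same for both versions.

In \cite{CCP}, $K(n)\sim c_Kn^{-1-\alpha}$ and $\hK$ is an exact power law, so that covariances decay like $n^{1-\ha}$. That paper computes the annealed critical curve. It proves irrelevance for $\alpha<1/2$ and $\ha>2$ (Theorem 2.9), and a smoothing inequality with exponent $2\wedge\ha$, up to a logarithm at $\ha=2$ (Theorem 2.8). It leaves the critical point shift at weak disorder as the following Conjecture 2.11: there is a shift for all $\beta>0$ whenever $\alpha>1-1/(\ha\wedge2)$, and then
\begin{equation}\label{eq:conj}
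\limsup_{\beta\downarrow0}\frac{\log(h_c(\beta)-h_c^a(\beta))}{\log\beta}
=\frac{(\alpha\wedge1)(\ha\wedge2)}{1-(\ha\wedge2)(1-\alpha\wedge1)} .
\end{equation}
We know of no later progress on these questions. When $\hmu=\infty$, the quenched free energy does not depend on $\beta$, and we refer to \cite{CCP} for that case.

\subsection{Summary of the results}

The criterion for relevance is the same as for i.i.d.\ disorder, for every $\ha>1$. Non-summable correlations change the size of the shift, which we determine, but they do not move the threshold. The smoothing exponent is also $2$ for every $\ha>1$.

\subsection{Outline}

Section~\ref{sec:res} states and discusses the results. Section~\ref{sec:ann} contains estimates on the annealed model, and Section~\ref{sec:que} proves the theorems. The appendix gathers the facts on renewals that we use.

\section{Results}\label{sec:res}

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$.

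\subsection{The relevance criterion}

\begin{theorem}\label{thm:crit}
Assume \eqref{eq:K} and \eqref{eq:hK}.

\textup{(i)} If $\sum_nu(n)^2=\infty$, then $h_c(\beta)>h_c^a(\beta)$ for every $\beta>0$.

\textup{(ii)} If $\sum_nu(n)^2<\infty$, there are $\beta_1,c>0$ such that, for $0<\beta\le\beta_1$, we have $h_c(\beta)=h_c^a(\beta)$ and
\[
cF(0,t)\le F(\beta,h_c^a(\beta)+t)\le F^a(\beta,h_c^a(\beta)+t)\le c^{-1}F(0,t),\qquad 0<t\le c\beta .
\]
\end{theorem}

If $K(n)\sim c_Kn^{-1-\alpha}$, then (i) applies when $\alpha\ge1/2$. Part (ii) applies when $\alpha<1/2$, and gives $F(\beta,h_c(\beta)+t)\asymp t^{1/\alpha}$.

\subsection{The critical point shift}

Let $\ell_\beta$ be $\beta^{-1/\alpha}$, $|\log\beta|/\beta$ or $1/\beta$, according to whether $\alpha<1$, $\alpha=1$ or $\alpha>1$. Define the effective variance
\[
\sigma_\beta^2=\beta^2\sum_{1\le n\le\ell_\beta}n^{1-\ha}.
\]

\begin{theorem}\label{thm:shift}
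Assume \eqref{eq:hK} and $K(n)\sim c_Kn^{-1-\alpha}$ with $\alpha\ge1/2$. As $\beta\downarrow0$,
\[
h_c(\beta)-h_c^a(\beta)\asymp
\begin{cases}
\sigma_\beta^{2\alpha/(2\alpha-1)}&\text{if }1/2<\alpha<1,\\
\sigma_\beta^2/|\log\beta|&\text{if }\alpha=1,\\
\sigma_\beta^2&\text{if }\alpha>1,
\end{cases}
\]
and $-\log\big(h_c(\beta)-h_c^a(\beta)\big)\asymp\sigma_\beta^{-2}$ if $\alpha=1/2$.
\end{theorem}

Explicitly, the shift has the following order, where $\Theta$ stands for a quantity bounded away from $0$ and $\infty$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
&1<\ha<2&\ha=2&\ha>2\\ \hline
\alpha=\frac12&\exp(-\Theta\beta^{2-2\ha})&\exp(-\Theta\beta^{-2}/|\log\beta|)&\exp(-\Theta\beta^{-2})\\
\frac12<\alpha<1&\beta^{\frac{2\alpha+\ha-2}{2\alpha-1}}&(\beta^2|\log\beta|)^{\frac{\alpha}{2\alpha-1}}&\beta^{\frac{2\alpha}{2\alpha-1}}\\
\alpha=1&\beta^{\ha}|\log\beta|^{1-\ha}&\beta^2&\beta^2/|\log\beta|\\
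\alpha>1&\beta^{\ha}&\beta^2|\log\beta|&\beta^2
\end{array}
\]

\subsection{Smoothing}

\begin{theorem}\label{thm:smooth}
Assume \eqref{eq:K} and \eqref{eq:hK}. For every $\beta>0$ there is $C(\beta)<\infty$ such that
\[
F(\beta,h_c(\beta)+t)\le C(\beta)\,t^2,\qquad t\ge0.
\]
\end{theorem}

The annealed critical exponent is $1\vee\alpha^{-1}$, so disorder changes the order of the transition whenever $\alpha>1/2$. The log-convexity of $\hK$, which is used in \cite{CCP}, is not needed.

\subsection{Discussion}\

\step{1.} The conjecture of \cite{CCP} is true if $\ha\ge2$ or $\alpha\ge1$. It is false in the rest of its range, namely $\ha<2$ and $1-1/\ha<\alpha<1$. There is no shift at weak disorder if $\alpha<1/2$, and the shift is smaller than any power of $\beta$ if $\alpha=1/2$. If $1/2<\alpha<1$, the true exponent exceeds the one in \eqref{eq:conj} by
\[
\frac{(1-\alpha)(\ha-1)(2-\ha)}{(2\alpha-1)(1-\ha(1-\alpha))}>0 .
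\]
The Weinrib--Halperin prediction also fails, for $(\ha-1)/2<\alpha<1/2$.

\step{2.} Here is a heuristic explanation. The conjecture was based on the $\ha$-stable fluctuations of $\sum_k\omega_k$, and on an analogy with i.i.d.\ heavy-tailed disorder \cite{LS}. In \cite{LS} the extreme values attract the polymer. Here they come from long gaps of $\htau$, which repel it. A gap of length $\ell_\beta$ already repels with a strength of order one, and a longer gap can do no more than exclude the polymer. The stable tail is thus cut off at $\ell_\beta$, and $\sigma_\beta^2$ is the resulting truncated variance.

\step{3.} The proofs build on known methods. The expansion \eqref{eq:exp} comes from \cite{CCP}; see \cite{BS,BL2} and \cite{AB} for related models with dependent disorder. The rare-stretch strategy is that of \cite{GT}, and the comparison of a tilt with a shift follows \cite{CdH,CCP}. Second moments were used for irrelevance in \cite{Al,To1,La}. Fractional moments with coarse graining come from \cite{DGLT,To2,GLT}, and the multilinear statistic of growing degree in the marginal case comes from \cite{BL}. We add two tools. The first is a martingale estimate that uses the bounded variation of $\hu$ in place of the summability of correlations. The second is a family of perturbations of $\hK$ of the form $\phi-\phi*\hK$, whose effect on the polymer is local and has a sign.

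\step{4.} We do not identify the constant $\Theta$ in the marginal case, which is known for i.i.d.\ disorder \cite{BL}. We also do not determine the quenched critical exponent in the relevant regime.

\section{Estimates on the annealed model}\label{sec:ann}

From now on we fix $h_0\ge1$ and take $h\in[-h_0,0)$. Unless stated otherwise, constants depend only on $K$, $\hK$ and $h_0$. Sequences vanish at negative integers, $*$ is convolution, and $\tilde g(s)=\sum_ng(n)s^n$. For a set $I=\{i_0<\dots<i_k\}$ we write $g[I]=\prod_{j=1}^kg(i_j-i_{j-1})$. For $x\ge1$ let
\[
m(x)=\rE[\tau_1\wedge x],\qquad V(x)=x/m(x).
\]
Both functions are non-decreasing and regularly varying, with indices $(1-\alpha)_+$ and $\alpha\wedge1$. We use Potter's bounds \cite[Theorem 1.5.6]{BGT} freely. Recall from the appendix that $u\lesssim1/m$ and $\hu\asymp1$.

\subsection{The annealed renewal}

Put $z=e^\beta-1$, $b=1-e^h$ and $u_h(n)=\sum_{k\ge0}e^{hk}\rP(\tau_k=n)$. Then $u_h\le u$ and $\sum_{n\ge0}u_h(n)=1/b$. Expanding $\prod_k(1+z\delta_k\hd_k)$ gives
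\begin{equation}\label{eq:exp}
Z_{n,\beta,h}=(1+z\hd_n)\sum_{I\subset\htau\cap[1,n-1]}z^{|I|}u_h[I\cup\{0,n\}]
\ \le\sum_{I\subset\htau\cap[1,n]}z^{|I|}u_h[I\cup\{0\}].
\end{equation}
Let
\[
W(h)=\sum_{n\ge1}u_h(n)\hu(n)=\sum_{k\ge1}e^{hk}\,\rE\,\hu(\tau_k).
\]
Then $W\le e^h/b$, $W\asymp1/b$ and $W'\asymp1/b^2$. Define $\eps=\eps(\beta,h)$, and $y(n),w(n)$ for $n\ge1$, by
\[
e^\eps=zW(h),\qquad y(n)=u_h(n)/W(h),\qquad w(n)=y(n)\hu(n),
\]
with $y(0)=w(0)=0$. Thus $zu_h(n)=e^\eps y(n)$ for $n\ge1$, and $w$ is a probability distribution. Let $S$, with law $\bP$, be the renewal process started at $0$ with inter-arrival law $w$. Set
\[
U(n)=\bP(n\in S),\qquad \bar w(t)=\bP(S_1\ge t),\qquad M(x)=x/\bE[S_1\wedge x].
\]

By \eqref{eq:exp}, $\hE Z_{n,\beta,h}$ is comparable to $\sum_ke^{\eps k}\bP(S_k=n)$, with constants independent of $n$. Hence $F^a=0$ if $\eps\le0$, and
\begin{equation}\label{eq:Fa}
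\bE\,e^{-F^a(\beta,h)S_1}=e^{-\eps}\qquad\text{if }\eps>0 .
\end{equation}
So $h_c^a(\beta)$ is the zero of $h\mapsto\eps(\beta,h)$, as in \cite[Proposition 2.2]{CCP}, and $-\beta\le h_c^a(\beta)<0$. For $\beta\le1$ and $h=h_c^a(\beta)+t$ with $0<t\le|h_c^a(\beta)|/2$, the bounds on $W$ give
\begin{equation}\label{eq:epst}
b\asymp|h_c^a(\beta)|\asymp\beta,\qquad \eps\asymp t/\beta .
\end{equation}

\subsection{Uniform estimates}

Let $\ell\ge2$ be the smallest integer with $V(\ell)\ge1/b$, so that $1\le bV(\ell)\le2$ and $m(\ell)\asymp b\ell$. Set
\[
v=\sum_{n=1}^\ell n^{1-\ha},\qquad\sigma^2=b^2v .
\]
Note that $1\le v\le\ell$, and that $\hE[(\htau_1\wedge\ell)^2]\lesssim v$.

\begin{lemma}\label{lem:w}
\textup{(i)} $M(x)\asymp1+bV(x)$ for $x\ge1$. Moreover $\bar w(t)\le1/M(t)$ and $\bar w(\ell)\gtrsim1$.

\textup{(ii)} $w(n)\lesssim b/m(n)$ and $w(n)\lesssim m(n)/(bn^2)$ for all $n\ge1$.

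\textup{(iii)} There is $C_0$ such that $u_h(n)\gtrsim K(n)/b^2>0$ for $n\ge C_0\ell$.
\end{lemma}

\begin{proof}
(i) Let $G$ be independent of $\tau$ with $\rP(G\ge k)=e^{h(k-1)}$ for $k\ge1$. The law of $\tau_G$ is $w_0(n)=be^{-h}u_h(n)$, $n\ge1$. Therefore
\begin{equation}\label{eq:w0}
w\asymp y\asymp w_0,\qquad \frac1{1-\tilde w_0(s)}=1-b+\frac b{1-\tilde K(s)} .
\end{equation}
Taking $s=e^{-1/x}$ and using Lemma~\ref{lem:ren} gives the first claim. The second is in Lemma~\ref{lem:ren}. For the third, let $k=\lceil4V(\ell)\rceil$. The same lemma gives $\bar w(\ell)\gtrsim\rP(G\ge k)\rP(\tau_k>\ell)\gtrsim1$.

(ii) The first bound follows from $w\lesssim bu$. Differentiating $\tilde u_h=1/(1-e^h\tilde K)$ gives
\[
nu_h(n)=e^h\sum_{j=1}^njK(j)\,(u_h*u_h)(n-j).
\]
For $j>n/2$ we use $jK(j)\lesssim m(n)/n$. For $j\le n/2$ we use $\sum_{j\le n}jK(j)\le m(n)$ and $(u_h*u_h)(n-j)\le2b^{-1}\max_{r\ge n/4}u_h(r)$. This yields
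\begin{equation}\label{eq:boot}
nu_h(n)\lesssim\frac{m(n)}{b^2n}+\frac{m(n)}b\max_{r\ge n/4}u_h(r).
\end{equation}
Inserting $u_h\lesssim1/m$ gives $nu_h(n)\lesssim1/b$ for $n\ge\ell$. This also holds for $n<\ell$, since then $nu(n)\lesssim V(n)\le1/b$. Inserting $u_h(r)\lesssim1/(br)$ in \eqref{eq:boot} gives $u_h(n)\lesssim m(n)/(bn)^2$, as required.

(iii) Take $C_0$ so large that $V(n/4)\ge2/b$ for $n\ge C_0\ell$. By Lemma~\ref{lem:ren},
\[
\sum_{i\le n/4}u_h(i)\ge\sum_{0\le k\le1/b}e^{hk}\,\rP(\tau_k\le n/4)\gtrsim1/b.
\]
Keeping the paths with one long jump, we have $u_h(n)\ge e^h\sum_{i,j\le n/4}u_h(i)K(n-i-j)u_h(j)$. For $C_0$ large, $K(n-i-j)\gtrsim K(n)>0$ in this sum.
\end{proof}

In particular $M(x)\asymp bV(x)\asymp V(x)/V(\ell)$ for $x\ge\ell$.

\section{Proof of the quenched results}\label{sec:que}

We explore $\htau$ one gap at a time. Let $\cF_x$ be generated by the points of $\htau$ up to and including the first one in $[x,\infty)$. If $x\in\htau$, let $X_x$ be the length of the gap starting at $x$. Passing from $\cF_x$ to $\cF_{x+1}$ reveals $X_x$ if $x\in\htau$, and nothing otherwise.

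\subsection{A localization strategy}

For $R\in\mathbb N$ let
\[
\cZ_R=\sum_{\emptyset\ne I\subset\htau\cap[0,R]}z^{|I|}u_h[I].
\]

\begin{lemma}\label{lem:rare}
Let $R\ge C_0\ell$ and $\Lambda>0$. If $p=\hP(\cZ_R\ge\Lambda)>0$, then
\[
F(\beta,h)\ge\frac p{2\hmu R}\log\big(c\,\Lambda\,b^{-2}K(R)\,p^{2+\alpha}\big).
\]
\end{lemma}

\begin{proof}
For $j\ge1$, call the window $[\htau_{2jR},\htau_{2jR}+R]$ favorable if the corresponding translate of $\cZ_R$ is at least $\Lambda$. These events depend on disjoint families of gaps, so they are independent, each with probability $p$. Let $T_1<T_2<\cdots$ be the left ends of the favorable windows, and $T_0=0$. Then $T_{i+1}-T_i\ge2R$ and $T_k/k\to2\hmu R/p$ a.s.

In \eqref{eq:exp} with $n=T_{k+1}$, keep the sets $I$ that meet each of the first $k$ favorable windows and lie in their union. The jump into window $i+1$ has length between $R$ and $2(T_{i+1}-T_i)$. By Lemma~\ref{lem:w}(iii), its weight is at least $cb^{-2}K(R)\,(R/(T_{i+1}-T_i))^{2+\alpha}$. The inequality of arithmetic and geometric means gives
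\[
Z_{T_{k+1},\beta,h}\ge\Lambda^k\Big[cb^{-2}K(R)\Big(\frac{(k+1)R}{T_{k+1}}\Big)^{2+\alpha}\Big]^{k+1}.
\]
Take logarithms, divide by $T_{k+1}$ and let $k\to\infty$.
\end{proof}

\subsection{Smoothing inequality}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Constants in this proof may depend on $\beta$. Take $h=h_c(\beta)$, so that $F(\beta,h)=0$. Jensen's inequality for the stationary environment gives $F(\beta,h')\ge F(0,h'+\beta/\hmu)$ for all $h'$. Hence $-\beta\le h\le-\beta/\hmu<0$.

\step{Step 1. From $h$ to $\beta$.}
By \eqref{eq:trans}, $u_{h/2}(n)\le Cu_h(n)$ for all $n$; note that both sides vanish for the same $n$. Since $\log u_h(n)$ is convex in $h$, we get $u_{h+t}(n)\le e^{Ct}u_h(n)$ for $0\le t\le|h|/2$. As $1+ze^{Ct}\le e^{\beta+Ct}$, \eqref{eq:exp} gives
\begin{equation}\label{eq:sm1}
F(\beta,h+t)\le F(\beta+Ct,h).
\end{equation}

\step{Step 2. A tilt of small entropy.}
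Define $\hK_\theta$ by
\[
1-\sum_{n\ge1}\hK_\theta(n)s^n=e^{-\theta s}\Big(1-\sum_{n\ge1}\hK(n)s^n\Big).
\]
Thus $\hK_\theta(n)=\sum_{k=0}^{n-1}\frac{(-\theta)^k}{k!}\hK(n-k)-\frac{(-\theta)^n}{n!}$. By \eqref{eq:hK}, $\hK(n-k)\lesssim(k+1)^{1+\ha}\hK(n)$ and $1\lesssim n^{1+\ha}\hK(n)$. So $|\hK_\theta(n)/\hK(n)-1|\le C\theta$ for $\theta\in[0,1]$, uniformly in $n$. For small $\theta$, then, $\hK_\theta$ is a probability distribution satisfying \eqref{eq:hK} uniformly. Its relative entropy $H_\theta$ with respect to $\hK$ is at most $C\theta^2$. Moreover,
\begin{equation}\label{eq:dK}
\partial_\theta\hK_\theta(n)=\ind_{\{n=1\}}-\hK_\theta(n-1),\qquad \hK_\theta(0)=0.
\end{equation}
Let $\hP_\theta$ and $F_\theta$ be the corresponding law of the environment and free energy.

\step{Step 3. The tilt dominates an increase of $\beta$.}
Let $n$ be large and $\beta'\in[\beta,\beta+1]$. Write $G(\htau)=\log Z_{n,\beta',h}$ and $p_x=\rP_{n,\beta',h}(x\in\tau)$. We differentiate $\hE_\theta G$ one gap at a time. By \eqref{eq:dK}, the gap starting at $x-1$ contributes a difference of two terms. In both, a fresh renewal starts from $x$. The site $x$ is occupied in the first term and empty in the second. Therefore
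\[
\partial_\theta\hE_\theta G=\frac1{\hK_\theta(1)}\sum_{x=1}^n\hE_\theta\Big[\hd_{x-1}\hd_x\big(G(\htau)-G(\htau\setminus\{x\})\big)\Big].
\]
If $x\in\htau$, then $G(\htau)-G(\htau\setminus\{x\})=-\log(1-(1-e^{-\beta'})p_x)\ge cp_x$.

Now suppose that $x$ ends a gap of length $j\ge2$, and add the point $x-1$. This map on configurations is injective. It multiplies the probability by $\hK_\theta(j-1)\hK_\theta(1)/\hK_\theta(j)\ge c$, and it changes $p_x$ by a factor at most $e^{\beta'}$. Hence $\hE_\theta[\hd_xp_x]\le C\hE_\theta[\hd_{x-1}\hd_xp_x]$, and
\[
\partial_\theta\hE_\theta G\ge c\sum_{x=1}^n\hE_\theta[\hd_xp_x]=c\,\partial_{\beta'}\hE_\theta G .
\]
Integrate along the segment from $(\beta+c\theta,0)$ to $(\beta,\theta)$, divide by $n$ and let $n\to\infty$. For small $\theta$ we obtain
\begin{equation}\label{eq:sm2}
F(\beta+c\theta,h)\le F_\theta(\beta,h).
\end{equation}

\step{Step 4. Conclusion.}
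Let $a<F_\theta(\beta,h)$ and $E_n=\{\cZ_n\ge e^{an}\}$. By \eqref{eq:exp}, $\cZ_n\ge zZ_{n,\beta,h}$, so $\hP_\theta(E_n)\to1$. The event $E_n$ depends on the first $n$ gaps only. The entropy inequality therefore gives $\log\hP(E_n)\ge-(nH_\theta+\log2)/\hP_\theta(E_n)$. Since $F(\beta,h)=0$, Lemma~\ref{lem:rare} with $R=n\to\infty$ forces $a\le(2+\alpha)H_\theta$. Thus $F_\theta(\beta,h)\le C\theta^2$. With \eqref{eq:sm1} and \eqref{eq:sm2}, this proves the theorem for small $t$. For the other values, use $F(\beta,h+t)\le t$.
\end{proof}

\subsection{Second moment estimates}

For $j,t\ge1$ let $\kappa_j(t)=|\hu(t-j)-\hu(t)|$. Then $\kappa_j\le1$, and $\sum_t\kappa_j(t)\le Cj$ by \eqref{eq:bv}. Consequently, for every non-increasing $g\ge0$,
\begin{equation}\label{eq:rearr}
\sum_{t\ge1}g(t)\kappa_j(t)\le\sum_{1\le t\le Cj}g(t).
\end{equation}
Put $\psi_j=\bar w\kappa_j$, with $\psi_j(0)=0$. Let $U_+=w*U$ and $\|g\|_{(N)}^2=\sum_{n\ge0}g(n)^2e^{-2n/N}$. The strength of disorder at scale $N$ is measured by
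\[
\rho(N)=\sum_{j\ge1}\hK(j)\,\|\psi_j*U_+\|_{(N)}^2 .
\]
We estimate the following partition function, whose starting point is spread out:
\[
Y_n=\bar w(n)+\sum_{a=1}^{n-1}\hd_aY_a\,y(n-a)=\sum_{I\subset\htau\cap[1,n-1]}\bar w\big(\min(I\cup\{n\})\big)\,y[I\cup\{n\}],\qquad n\ge1.
\]

\begin{lemma}\label{lem:L2}
There is $\rho_0>0$ such that, if $\rho(N)\le\rho_0$, then $\|Y_n\|_{L^2(\hP)}\lesssim e^{n/N}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Since $y\asymp w$, we have $\hE Y_n\lesssim\sum_{d=1}^n\bar w(d)U(n-d)=1$. Write $Y_n-\hE Y_n=\sum_{x=0}^{n-1}D_x$ with $D_x=\hE[Y_n|\cF_{x+1}]-\hE[Y_n|\cF_x]$.

Let $I$ be finite. If $I\subset[0,x]$, the event $\{I\subset\htau\}$ is $\cF_x$-measurable. Otherwise, let $x+t$ be the first point of $I$ after $x$. Then
\[
\hP(I\subset\htau|\cF_{x+1})-\hP(I\subset\htau|\cF_x)
=\hd_x\ind_{\{I\cap[0,x]\subset\htau\}}\big(\hu(t-X_x)-\hu(t)\big)\,\hu[I\cap(x,\infty)].
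\]
Summing over $I$ gives
\[
D_x=\hd_x\sum_{t\ge1}A_x(t)\big(\hu(t-X_x)-\hu(t)\big)\,(U*y)(n-x-t),
\]
where $A_x(t)=\bar w(x+t)+\sum_{a=1}^x\hd_aY_a\,y(x+t-a)$ is $\cF_x$-measurable.

Let $\Theta_n=\max_{1\le a\le n}e^{-a/N}\|Y_a\|_{L^2}$ and $\Theta_0=0$. For $x<n$, Minkowski's inequality gives $\|A_x(t)\|_{L^2}\lesssim(1+\Theta_{n-1})e^{x/N}\bar w(t)$. On $\{x\in\htau\}$, the gap $X_x$ has law $\hK$ and is independent of $\cF_x$. Conditioning on its value and using Minkowski's inequality again,
\[
\hE D_x^2\lesssim(1+\Theta_{n-1})^2e^{2x/N}\sum_{j}\hK(j)\,(\psi_j*U_+)(n-x)^2 .
\]
The $D_x$ are orthogonal, so $e^{-n/N}\|Y_n\|_{L^2}\le C+C\sqrt{\rho(N)}\,(1+\Theta_{n-1})$. If $C\sqrt{\rho_0}\le1/2$, induction gives $\Theta_n\le2C+1$.
\end{proof}

\begin{proposition}\label{pr:loc}
There is $C_1$ such that, if $N\ge C_1\ell$, $\rho(N)\le\rho_0$ and $\eps M(N)\ge C_1$, then $F(\beta,h)>0$. If in addition $\alpha<1$, then $F(\beta,h)\gtrsim1/N$.
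\end{proposition}

\begin{proof}
Let $J=\lfloor M(N/2)/4\rfloor$. For $C_1$ large we have $J\asymp M(N)$, and $\bP(S_{2J}\le N/2)\ge1/2$ by Lemma~\ref{lem:ren}. Take $k\in\mathbb N$ and $R=kN$. Let $\cZ'$ be the sum of $y[I]$ over the sets $I\subset\htau\cap[1,R]$ with $kJ<|I|\le2kJ$. Then
\[
\hE\cZ'=\sum_{d=1}^R\hu(d)\sum_{i=kJ}^{2kJ-1}\bP(S_i\le R-d)\gtrsim RJ\,\bP(S_{2kJ}\le R/2)\gtrsim RM(N)2^{-k}.
\]
On the other hand $\bar w(R)\cZ'\le\sum_{n\le R}Y_n$, so $\|\cZ'\|_{L^2}\lesssim Re^k/\bar w(R)$ by Lemma~\ref{lem:L2}.

Put $\lambda=RK(R)M(N)/b$. By Lemma~\ref{lem:w}(iii), $M(N)\bar w(R)\gtrsim\lambda$. The Paley--Zygmund inequality shows that $\cZ'\ge\frac12\hE\cZ'$ with probability at least $c\lambda^2(2e)^{-2k}$. Moreover $\cZ_R\ge ze^{\eps kJ}\cZ'$, and $z\ge1/W\gtrsim b$. Lemma~\ref{lem:rare} therefore gives
\[
F(\beta,h)\ge\frac p{2\hmu R}\log\big(c\,e^{\eps kJ}\,2^{-k}\lambda\,p^{2+\alpha}\big)\qquad\text{for some }p\ge c\lambda^2(2e)^{-2k}.
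\]
As $k\to\infty$, $\lambda$ decays only polynomially, so the logarithm is at least $k(\eps J-C)-o(k)$. It is eventually positive if $C_1$ is large. If $\alpha<1$, take $k=1$ instead. Then $\lambda\asymp NK(N)V(N)\asymp1$, so $p\gtrsim1$ and the logarithm exceeds $1$ for $C_1$ large.
\end{proof}

It remains to estimate $\rho$. We write $\|\cdot\|_p$ for the usual norms of sequences.

\begin{lemma}\label{lem:rho}
\textup{(i)} If $\sum_nu(n)^2<\infty$, then $\sup_N\rho(N)\to0$ as $h\uparrow0$.

\textup{(ii)} If $K(n)\sim c_Kn^{-1-\alpha}$ and $N\ge\ell$, then
\[
\rho(N)\lesssim\begin{cases}\sigma^2\log N&\text{if }\alpha=1/2,\\ \sigma^2V(N)^2/N&\text{if }1/2<\alpha<1,\\ \sigma^2V(N)/m(\ell)&\text{if }\alpha\ge1.\end{cases}
\]
\end{lemma}

\begin{proof}
\step{Step 1. Comparison with $u$.} Let $\alpha<1$ and $u_+(n)=u(n)\ind_{\{n\ge1\}}$. We claim that, for every summable $g\ge0$,
\begin{equation}\label{eq:four}
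\|g*U_+\|_{(N)}\lesssim b\,\|g*u_+\|_{(N)} .
\end{equation}
Let $|s|<1$. By Lemma~\ref{lem:sector}, $1-\tilde K(s)$ lies in a fixed sector $\{|\im\zeta|\le C\re\zeta\}$. This sector is stable under inversion, multiplication by positive numbers and addition of positive numbers. By \eqref{eq:w0}, it also contains $1-\tilde w_0(s)$. Since $w\asymp w_0$,
\[
|1-\tilde w(s)|\ge\sum_nw(n)(1-\re s^n)\gtrsim\re(1-\tilde w_0(s))\gtrsim|1-\tilde w_0(s)| .
\]
Let $U_0$ be the renewal mass function of $w_0$. Parseval's identity on the circle $|s|=e^{-1/N}$ gives $\|g*w*U\|_{(N)}\lesssim\|g*w*U_0\|_{(N)}$. By positivity we may now replace $w$ by $w_0$. Finally $w_0*U_0=bu_+$ by \eqref{eq:w0}, which proves \eqref{eq:four}.

\step{Step 2. Proof of \textup{(i)}.} Here $\alpha\le1/2$. By \eqref{eq:four}, $\sup_N\rho(N)\lesssim\sum_j\hK(j)\|b\psi_j*u\|_2^2$. Each term tends to $0$, because $\|b\psi_j*u\|_2\le Cbj\|u\|_2$.

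To dominate the terms, take $\gamma>0$ small, with $1+4\gamma<\ha$. If $\alpha=1/2$, put $(p,r)=(1,2)$. If $\alpha<1/2$, put $1/p=1/2+\alpha+\gamma$ and $1/r=1-\alpha-\gamma$. In both cases $\|u\|_r<\infty$ and $1/p+1/r=3/2$. By Lemma~\ref{lem:w}(i), $b\bar w\lesssim1/V$. Young's inequality and \eqref{eq:rearr} give
\[
\|b\psi_j*u\|_2\lesssim\Big(\sum_{t\le Cj}V(t)^{-p}\Big)^{1/p}\lesssim j^{1/2+2\gamma}.
\]
Since $\sum_j\hK(j)j^{1+4\gamma}<\infty$, dominated convergence applies.

\step{Step 3. Proof of \textup{(ii)}.} Now $\bar w(t)\lesssim1\wedge(\ell/t)^{1/2}$, so $\|\psi_j\|_1\lesssim j\wedge\sqrt{\ell j}$ by \eqref{eq:rearr}. Hence $\sum_j\hK(j)\|\psi_j\|_1^2\lesssim v+\ell^{2-\ha}\lesssim v$, and Young's inequality gives $\rho(N)\lesssim v\|U_+\|_{(N)}^2$. If $\alpha<1$, then $\|U_+\|_{(N)}^2\lesssim b^2\sum_{n\le N}m(n)^{-2}$ by \eqref{eq:four}, and the claim follows.

Let $\alpha\ge1$, and let $w^{(k)}$ be the restriction of $w$ to $(k\ell,(k+1)\ell]$, $k\ge0$. Lemma~\ref{lem:w}(ii), together with $m(k\ell)\lesssim\sqrt k\,m(\ell)$ for $k\ge1$, gives $\|w^{(k)}\|_2\lesssim\ell^{-1/2}(k+1)^{-3/2}$. By Lemma~\ref{lem:ren}, the sum of $U$ over an interval of length $\ell$ is $O(M(\ell))=O(1)$, and $\sum_nU(n)e^{-2n/N}\lesssim M(N)$. The Cauchy--Schwarz inequality gives $(w^{(k)}*U)^2\lesssim(w^{(k)})^2*U$, whence $\|w^{(k)}*U\|_{(N)}^2\lesssim M(N)\|w^{(k)}\|_2^2$. By the triangle inequality,
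\[
\|U_+\|_{(N)}^2\lesssim M(N)/\ell\asymp b^2V(N)/m(\ell).\qedhere
\]
\end{proof}

\subsection{Irrelevance}

\begin{proof}[Proof of Theorem~\ref{thm:crit}(ii)]
Let $h=h_c^a(\beta)+t$ with $0<t\le c_1\beta$, where $c_1$ is small. For small $\beta$, \eqref{eq:epst} applies, and Lemma~\ref{lem:rho}(i) gives $\rho(N)\le\rho_0$ for all $N$. Let $N$ be the smallest integer with $tV(N)\ge C_2$. If $C_2$ is a large constant, then $N\ge C_1\ell$ and $\eps M(N)\ge C_1$. Proposition~\ref{pr:loc} gives $F(\beta,h)\gtrsim1/N$. In particular $h_c(\beta)=h_c^a(\beta)$.

By \eqref{eq:Fa} and Lemma~\ref{lem:ren}, $M(1/F^a(\beta,h))\asymp1/\eps\asymp\beta/t$, which is large when $c_1$ is small. Lemma~\ref{lem:w}(i) then gives $V(1/F^a(\beta,h))\asymp1/t\asymp V(N)$, that is, $F^a(\beta,h)\asymp1/N$. In the same way, $\rE e^{-F(0,t)\tau_1}=e^{-t}$ gives $F(0,t)\asymp1/N$.
\end{proof}

\subsection{Coarse graining}

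In the rest of the section $\alpha\ge1/2$. Write $\hP^x$ for the law of $x+\htau$. The next definition says that, inside $[0,2N)$, one can detect that the environment was conditioned to contain a typical trajectory of $S$.

Let $0<\eta<1/2$. We call $N$ \emph{$\eta$-admissible} if there are an event $\cA$ and a family of \emph{good} subsets of $[0,2N)$ with the following properties. The event $\cA$ depends only on the gaps of $\htau$ that start in $[0,2N)$, each good set meets $[0,N)$, and:
\begin{itemize}
\item[(A)] $\hP^x(\cA)\le\eta^3$ for all $x\ge0$;
\item[(B)] for $0\le d<N$, the set $(d+S)\cap[0,2N)$ is good with probability at least $1-\eta$;
\item[(C)] $\hP^x(\cA\mid I\subset\htau)\ge1-\eta$ whenever $I$ is finite, $I\cap[0,2N)$ is good, $\max I\ge2N$ and $0\le x\le\min I$.
\end{itemize}

\begin{proposition}\label{pr:cg}
There is $\eta_0>0$ such that, if $N\ge\ell$ is $\eta_0$-admissible and $0\le\eps\le1/(16M(N))$, then $F(\beta,h)=0$.
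\end{proposition}

\begin{proof}
Let $N$ be $\eta$-admissible. By \eqref{eq:exp}, $\sup_nZ_{n,\beta,h}\le\Xi:=\sum_Ie^{\eps(|I|-1)}y[I]$, where the sum runs over all finite $I\subset\htau$ containing $0$. It suffices to show that $\hE\,\Xi^{3/4}<\infty$ for small $\eta$.

\step{Step 1. Decomposition.}
Given $I$, set $d_0=j_0=0$. Let $d_{i+1}$ be the first point of $I$ in $[(j_i+2)N,\infty)$, and $j_{i+1}=\lfloor d_{i+1}/N\rfloor$. Let $r$ be the last index for which $d_r$ exists. Grouping the sets $I$ according to $\mathbf j=(j_0,\dots,j_r)$ gives $\Xi=\sum_{\mathbf j}\Xi_{\mathbf j}$.

Let $g_j=\eta$ if the translate of $\cA$ by $jN$ occurs, and $g_j=1$ otherwise. Put $g=\prod_{i<r}g_{j_i}$. Each $g_j$ is $\cF_{(j+2)N}$-measurable, and $\hE[g_j^{-3}|\cF_{jN}]\le2$ by (A). By H\"older's inequality,
\begin{equation}\label{eq:holder}
\hE\,\Xi_{\mathbf j}^{3/4}\le\hE[g^{-3}]^{1/4}\,\hE[g\,\Xi_{\mathbf j}]^{3/4}\le2^{r/4}\,\hE[g\,\Xi_{\mathbf j}]^{3/4}.
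\end{equation}

\step{Step 2. Factorization.}
We have $\hE[g\,\Xi_{\mathbf j}]=\sum_Ie^{\eps(|I|-1)}w[I]\,\hE[g\mid I\subset\htau]$, summed over the sets $I$ associated with $\mathbf j$. Condition on $I\subset\htau$ and on $\cF_{j_iN}$, where $i<r$. From its first point $x\ge j_iN$ onwards, the environment then has law $\hP^x(\,\cdot\mid I\cap[d_i,\infty)\subset\htau)$, and $x\le d_i$. By (C), the conditional mean of $g_{j_i}$ is at most $2\eta$ if $(I-j_iN)\cap[0,2N)$ is good. It is at most $1$ in any case.

Apply this for $i=r-1,\dots,0$, and split $I$ at $d_1,\dots,d_r$. We obtain
\[
\hE[g\,\Xi_{\mathbf j}]\le\Omega\prod_{i=1}^rP(j_i-j_{i-1}),\qquad \Omega=\sum_{i\ge0}e^{\eps i}\,\bP(S_i\le2N).
\]
Here, with $\nu=\min\{i:d+S_i\ge2N\}$,
\[
P(k)=\max_{0\le d<N}\bE\Big[e^{\eps\nu}\big(2\eta+\ind_{\{(d+S)\cap[0,2N)\text{ is not good}\}}\big)\ind_{\{\lfloor(d+S_\nu)/N\rfloor=k\}}\Big].
\]

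\step{Step 3. Summation.}
Since $\eps\le1/(8M(2N))$, Lemma~\ref{lem:ren} gives $\Omega\lesssim M(N)$ and $\bE e^{2\eps\nu}\lesssim1$. By (B) and the Cauchy--Schwarz inequality, $P(k)\lesssim\sqrt\eta$. For $k\ge3$, decomposing on the last jump and using Lemma~\ref{lem:w} gives
\[
P(k)\lesssim\Omega N\max_{n\ge(k-2)N}w(n)\lesssim\frac{m(kN)}{k^2m(N)}\lesssim k^{-7/5},
\]
where the last bound uses $\alpha\ge1/2$. As $\frac75\cdot\frac34>1$, we have $2^{1/4}\sum_{k\ge2}P(k)^{3/4}<1$ when $\eta$ is small enough, uniformly in $h$ and $N$. Summing \eqref{eq:holder} over $\mathbf j$ then gives $\hE\,\Xi^{3/4}<\infty$.
\end{proof}

\subsection{Change of measure}

We now construct $\cA$. Let $\phi(n)=n^{1-\ha}(1-n/(2\ell))_+$ for $n\ge1$, and $\phi(n)=0$ for $n\le0$. Then $0\le\phi\le1$, $\phi$ vanishes on $[2\ell,\infty)$, and $v/2\le\sum_{n\le\ell}\phi(n)\le\sum_n\phi(n)\le2v$. For $n\ge1$ set
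\[
f(n)=\frac{\phi(n)-(\phi*\hK)(n)}{\hK(n)} .
\]

\begin{lemma}\label{lem:f}
We have $\hE f(\htau_1)=0$ and $\hE f(\htau_1)^2\lesssim v$. Moreover $\hE[f(\htau_1)\hu(t-\htau_1)]=\phi(t)$ for all $t\ge1$.
\end{lemma}

\begin{proof}
The first claim is immediate. The last follows from the renewal equation $\hu(n)-(\hK*\hu)(n)=\ind_{\{n=0\}}$. For the second, it suffices to show that $|f(n)|\lesssim n\wedge\ell$.

If $n>4\ell$, then $\phi(n)=0$ and $(\phi*\hK)(n)\lesssim v\hK(n)\le\ell\hK(n)$. If $n\le4\ell$, write $\hK(n)f(n)=\sum_j\hK(j)(\phi(n)-\phi(n-j))$. For $j\le n/2$ we have $|\phi(n)-\phi(n-j)|\lesssim jn^{-\ha}$, so these terms sum to $O(n^{-\ha})$. So do the terms with $j>n/2$, because $\phi\le1$. Hence $|f(n)|\lesssim n$.
\end{proof}

\begin{proposition}\label{pr:test}
For $0<\eta<1/2$ and $\kappa\ge1$, there is $A$ such that an integer $N\ge A\ell$ is $\eta$-admissible in each of the following cases.

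\textup{(i)} $\alpha>1/2$ and $\sigma^2V(N)^2/N\ge A$.

\textup{(ii)} $\alpha=1/2$, $m(N)\le\sqrt N\log N$, and there is an integer $T\le N^{1/4}$ for which $\Delta:=\sum_{2\ell<n\le T}m(n)^{-2}$ satisfies $\sigma^2\Delta\ge A$ and $\ell+\Delta\le(\log N)^\kappa$.
\end{proposition}

\begin{proof}
Asymptotic statements refer to $A\to\infty$, which forces $N\to\infty$. They are uniform for fixed $\eta$ and $\kappa$.

\step{Step 1. The statistic.}
All sites below lie in $[0,2N)$. Put $\xi_x=\hd_xf(X_x)$. In case (i) let $q=0$. In case (ii) let $q=\lceil\log\log N\rceil$ and $a(n)=\ind_{\{2\ell<n\le T\}}/m(n)$, so that $\sum_na(n)^2=\Delta$. Define
\[
H_x^{(0)}=1,\qquad H_x^{(k+1)}=\sum_{x'<x}a(x-x')H_{x'}^{(k)}\xi_{x'},\qquad Q=\sum_xH_x^{(q)}\xi_x .
\]
Each $H^{(k)}_x$ is $\cF_x$-measurable.

Fix a finite set $I$ with $\max I\ge2N$, and $0\le x_*\le\min I$. Let $\mathbb E_I$ denote expectation under $\hP^{x_*}(\,\cdot\mid I\subset\htau)$. Under this law, $\htau$ consists of independent bridges between consecutive points of $I\cup\{x_*\}$. Let $t_x\ge1$ be the distance from $x$ to the next point of $I$. Given $\cF_x$, and on $\{x\in\htau\}$, the gap $X_x$ equals $j$ with probability $\hK(j)\hu(t_x-j)/\hu(t_x)$. By Lemma~\ref{lem:f}, there is $C_3\ge1$ such that
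\begin{equation}\label{eq:drift}
\mu_x:=\mathbb E_I[\xi_x|\cF_x]=\hd_x\frac{\phi(t_x)}{\hu(t_x)}\ge0,\qquad \mathbb E_I[\xi_x^2|\cF_x]\le C_3v .
\end{equation}
Without the conditioning on $I\subset\htau$, the $\xi_x$ are martingale differences with conditional variance at most $C_3v$. By induction on $k$, for every starting point the second moment of $Q$ is then at most
\[
\Sigma^2:=2N(C_3v)^{q+1}\Delta^q,
\]
where $\Delta^0=1$. So $\cA=\{Q\ge\eta^{-3/2}\Sigma\}$ satisfies (A). By Chebyshev's inequality, (C) will follow if, uniformly over $x_*$ and over $I$ with a good trace on $[0,2N)$,
\begin{equation}\label{eq:goal}
\mathbb E_IQ/\Sigma\to\infty\qquad\text{and}\qquad \Var_IQ=o\big((\mathbb E_IQ)^2\big).
\end{equation}

\step{Step 2. Long gaps.}
For a set $I$, let $I_0^*=\min I$, and let $I_1^*<I_2^*<\cdots$ be the points of $I$ that end a gap of length at least $\ell$. The intervals $B_j=[I_j^*-\ell,I_j^*)$, $j\ge1$, are disjoint. Since $\hu\asymp1$, a bridge contains each of its sites with probability bounded below. So \eqref{eq:drift} gives
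\begin{equation}\label{eq:gain}
\sum_{x\in B_j}\mathbb E_I\xi_x\gtrsim v\qquad\text{if }I_j^*<2N .
\end{equation}
The sequence $S^*$ is a renewal process. Apply Wald's identity to the increments of $S$ truncated at $x$, and recall that $\bar w(\ell)\gtrsim1$. Markov's inequality then gives
\begin{equation}\label{eq:Sstar}
\bP(S_k^*\ge x)\lesssim k/M(x).
\end{equation}
Let $J=\lfloor c\eta M(N)\rfloor$, with $c$ so small that $\bP(S^*_{2J}\ge N)\le\eta/2$. Then $J\to\infty$ and $J\asymp\eta bV(N)$. The first requirement for a set to be good is
\begin{itemize}
\item[(G1)] $I_0^*<N$, and $I_{2J}^*$ exists and is smaller than $I_0^*+N$.
\end{itemize}

\step{Step 3. Case \textup{(i)}.}
Call a set good if it satisfies (G1). Then (B) holds. By \eqref{eq:drift} and \eqref{eq:gain}, $\mathbb E_IQ\gtrsim Jv$, so
\[
(\mathbb E_IQ)^2/\Sigma^2\gtrsim J^2v/N\gtrsim\eta^2A.
\]
Write $Q=\sum_x(\xi_x-\mu_x)+\sum_x\mu_x$. The first sum has variance at most $\Sigma^2$. When grouped by bridges, the second is a sum of independent variables with values in $[0,Cv]$. Its variance is thus $O(v\,\mathbb E_IQ)=O((\mathbb E_IQ)^2/J)$. This proves \eqref{eq:goal}.

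\step{Step 4. Case \textup{(ii)}: good sets.}
Here $b\ge1/\ell=N^{o(1)}$, so $J$ and $M(2N)$ are $N^{1/2+o(1)}$. Let $n_k$ be the smallest integer with $bV(n_k)\ge C_4k$. By \eqref{eq:Sstar}, we may choose $C_4\ge1$ so that $\bP(S_k^*<n_k)\ge1/2$ for all $k$. We have $n_k\ge k\vee\ell$, $n_1\asymp\ell$, $n_{2k}\asymp n_k$ and $bV(n_k)\asymp k$. Put
\[
\cK=\{k\ge3:2n_k\le T\},\qquad\Gamma=\sum_{k\in\cK}\frac1{m(n_k)} .
\]
For fixed $C$, we have $\sigma^2\sum_{\ell<n\le C\ell}m(n)^{-2}=O(v/\ell)=O(1)$. Since $\sigma^2\Delta\ge A$, it follows that $T/\ell\to\infty$ and that $\cK$ is non-empty. The sum of $m(n)^{-2}$ over $n_k/C\le n\le Cn_k$ is of order $n_k/m(n_k)^2\asymp k/(b\,m(n_k))$. Summing over the elements of $\cK$ of the form $3\cdot2^i$, we get
\begin{equation}\label{eq:Gamma}
b\Delta\lesssim\Gamma .
\end{equation}

For $1\le j\le J$ define
\[
G_j(I)=\sum_{k_1,\dots,k_q\in\cK}\ \prod_{i=1}^q\frac{\ind\{I^*_{j_i}-I^*_{j_{i-1}}<n_{k_i}\}}{m(n_{k_i})},\qquad j_i=j+k_1+\dots+k_i .
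\]
Only indices up to $J+qT\le2J$ appear. Call $I\subset[0,2N)$ good if it satisfies (G1) and
\begin{itemize}
\item[(G2)] $\sum_{j=1}^JG_j(I)\ge\frac J2(\Gamma/2)^q$;
\item[(G3)] for every $n\le2N$, any $n$ consecutive integers contain at most $M(n)\log^2N$ points of $I$.
\end{itemize}
The variables $G_j(S)$ are bounded by $\Gamma^q$ and have mean at least $(\Gamma/2)^q$. They are independent when their indices differ by more than $qT$. By Chebyshev's inequality, (G2) fails for $S$ with probability $O(qT4^q/J)=o(1)$. By Lemma~\ref{lem:ren}, (G3) fails with probability $O(N^2e^{-\frac12\log^2N})=o(1)$. Thus (B) holds.

\step{Step 5. Case \textup{(ii)}: the mean.}
We have $Q=\sum_{x_0<\dots<x_q}\prod_{i=1}^qa(x_i-x_{i-1})\prod_{i=0}^q\xi_{x_i}$, and only tuples with all spacings larger than $2\ell$ contribute. If the $x_i$ lie in distinct bridges, then $\mathbb E_I\prod_i\xi_{x_i}=\prod_i\mathbb E_I\xi_{x_i}\ge0$. Suppose instead that $x_i$ and $x_{i+1}$ lie in the same bridge. Since $\xi_{x_{i+1}}$ contains the factor $\hd_{x_{i+1}}$, the renewal property at $x_i$ and $x_{i+1}$ and Lemma~\ref{lem:f} produce the factor $\phi(x_{i+1}-x_i)=0$. All terms therefore have non-negative mean.

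Keep only the tuples with $x_i\in B_{j_i}$, where $(j_0,\dots,j_q)$ contributes to some $G_j(I)$. For these, $2\ell<x_i-x_{i-1}\le2n_{k_i}\le T$, so $a(x_i-x_{i-1})\ge1/(2m(n_{k_i}))$. By \eqref{eq:gain}, (G2) and \eqref{eq:Gamma}, $\mathbb E_IQ\ge(cv)^{q+1}J(b\Delta)^q$. Using $V(N)\ge\sqrt N/\log N$ and $\sigma^2\ge1/\Delta\ge(\log N)^{-\kappa}$, we get
\[
\frac{(\mathbb E_IQ)^2}{\Sigma^2}\gtrsim\frac{J^2v}N\,(c\sigma^2\Delta)^q\gtrsim\eta^2(\log N)^{-2-\kappa}(cA)^q .
\]
When $cA\ge e^{\kappa+3}$, the last expression is at least $\eta^2\log N$. This is the first part of \eqref{eq:goal}.

\step{Step 6. Case \textup{(ii)}: the variance.}
Call $x$ \emph{active} if $t_x<2\ell$. We have $\mu_x\lesssim1$, and $\mu_x=0$ unless $x$ is active. By (G3), an interval of $n$ sites contains at most $2\ell(M(n)\log^2N+1)$ active sites. Split the support of $a$ dyadically and use $M(n)/m(n)\lesssim n/m(n)^2$. This gives
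\[
\sum_{x'\text{ active}}a(x-x')\lesssim\ell\Delta\log^2N .
\]
In the recursion defining $H^{(k+1)}_x$, write $\xi_{x'}=(\xi_{x'}-\mu_{x'})+\mu_{x'}$. Use orthogonality for the first part and Minkowski's inequality for the second. By induction,
\begin{equation}\label{eq:crude}
\mathbb E_I\big[(H_x^{(q)})^2\big]\le\big(\sqrt{C_3v\Delta}+C\ell\Delta\log^2N\big)^{2q}=e^{O((\log\log N)^2)}=N^{o(1)} .
\end{equation}
If $[x-qT,x)$ contains no active site, there is no drift term, and the same induction gives the better bound $(C_3v\Delta)^q$. There are at most $N^{1/2+o(1)}$ active sites, so the better bound holds for all but $N^{3/4+o(1)}$ sites $x$. Hence
\[
\mathbb E_I\Big[\Big(\sum_xH_x^{(q)}(\xi_x-\mu_x)\Big)^2\Big]\le\Sigma^2+N^{3/4+o(1)} .
\]

The rest of $Q$ is $\sum_{x\text{ active}}H_x^{(q)}\mu_x$. Suppose $x$ is active and $x'\ge x+2\ell+qT$. Then $I$ has a point in $(x,x'-qT]$, so the terms indexed by $x$ and $x'$ depend on different bridges and are independent. By \eqref{eq:crude}, the variance of the sum is at most $(2\ell+qT)N^{1/2+o(1)}=N^{3/4+o(1)}$. Since $v\Delta\ge1$, we have $\Sigma^2\ge N$. Therefore $\Var_IQ\lesssim\Sigma^2$, which completes the proof of \eqref{eq:goal}.
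\end{proof}

\subsection{Relevance and the size of the shift}

\begin{proof}[Proof of Theorem~\ref{thm:crit}(i)]
The assumption means that $\sum_nm(n)^{-2}=\infty$, so $\alpha\ge1/2$. Fix $\beta>0$ and take $h_0=\beta\vee1$. For $h\in[h_c^a(\beta),h_c^a(\beta)/2]$, the quantities $\ell$ and $\sigma$ are bounded away from $0$ and $\infty$. We claim that a single $N\ge\ell$ is $\eta_0$-admissible for all these $h$.

If $\alpha>1/2$, then $V(N)^2/N\to\infty$, and any large $N$ works by Proposition~\ref{pr:test}(i). If $\alpha=1/2$, take $\kappa=1$ and fix $T$ with $\sigma^2\Delta\ge A$ for all these $h$. There are arbitrarily large $N$ with $m(N)\le\sqrt N\log N$, since otherwise $\sum_nm(n)^{-2}$ would converge. A large enough such $N$ works by Proposition~\ref{pr:test}(ii).

Now $M(N)\le N$, and $\eps\to0$ as $h\downarrow h_c^a(\beta)$. By Proposition~\ref{pr:cg}, $F(\beta,h)=0$ for some $h>h_c^a(\beta)$.
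\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Let $\beta$ be small and $h=h_c^a(\beta)+t$ with $0<t\le|h_c^a(\beta)|/2$. By \eqref{eq:epst},
\[
\ell\asymp\ell_\beta,\qquad\sigma\asymp\sigma_\beta,\qquad \eps M(N)\asymp tV(N)\quad\text{for }N\ge\ell .
\]
We shall take $t$ of order $1/V(N)$ with $N/\ell_\beta\to\infty$. Then $t=o(\beta)$, so $t$ is in the allowed range.

\step{Case 1: $\alpha>1/2$.}
Let $N_\beta$ be the smallest integer $N$ with $\sigma_\beta^2V(N)^2/N\ge1$. This function of $N$ is regularly varying with positive index, and at $N=\ell$ it is of order $v/\ell\to0$. So $N_\beta/\ell_\beta\to\infty$. If $\alpha\ge1$, then $m(N_\beta)\asymp m(\ell)$, because $\log N_\beta\asymp\log\ell\asymp|\log\beta|$.

Take $N=\lceil CN_\beta\rceil$ with $C$ large. Propositions~\ref{pr:test}(i) and~\ref{pr:cg} give $F(\beta,h)=0$ for $t=c'/V(N)$, with $c'$ small. Next take $N=\lceil cN_\beta\rceil$ with $c$ small. Lemma~\ref{lem:rho}(ii) and Proposition~\ref{pr:loc} give $F(\beta,h)>0$ for $t=C'/V(N)$, with $C'$ large. Hence
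\[
h_c(\beta)-h_c^a(\beta)\asymp1/V(N_\beta).
\]
If $\alpha<1$, then $V(N_\beta)\asymp N_\beta^\alpha$ and $N_\beta^{2\alpha-1}\asymp\sigma_\beta^{-2}$. If $\alpha\ge1$, then $1/V(N_\beta)\asymp\sigma_\beta^2/m(N_\beta)$, where $m(N_\beta)$ is of order $|\log\beta|$ for $\alpha=1$ and of order $1$ for $\alpha>1$. These are the announced orders.

\step{Case 2: $\alpha=1/2$.}
Now $m(n)\asymp V(n)\asymp\sqrt n$, and $\sigma_\beta^{-2}\asymp\ell/v\gtrsim\ell^\gamma$ with $\gamma=(\ha-1)\wedge\frac12$. Take $\kappa=1+1/\gamma$, $N=\lceil\exp(C\sigma_\beta^{-2})\rceil$ and $T=\lfloor N^{1/4}\rfloor$. Then $\Delta\asymp\log N$. For $C$ large and $\beta$ small, the hypotheses of Proposition~\ref{pr:test}(ii) hold with $\eta=\eta_0$. Proposition~\ref{pr:cg} gives $h_c(\beta)-h_c^a(\beta)\gtrsim N^{-1/2}$.

Next take $N=\lceil\exp(c\sigma_\beta^{-2})\rceil$ with $c$ small. Lemma~\ref{lem:rho}(ii) and Proposition~\ref{pr:loc} give $h_c(\beta)-h_c^a(\beta)\lesssim N^{-1/2}$. Taking logarithms in the two bounds concludes the proof.
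\end{proof}

\appendix
\section{Results on renewals}

We use three known facts. First, under \eqref{eq:K}, $m(n)u(n)$ converges to a positive constant. This is due to Doney \cite{Do} for $\alpha<1$ and to Erickson \cite{Er} for $\alpha=1$, and it is the renewal theorem for $\alpha>1$. By Karamata's theorem, $n^2K(n)\lesssim m(n)$, and the two sides are comparable for large $n$ if $\alpha<1$.

Second, for fixed $h<0$ we have \cite[Theorem A.4]{Gi}
\begin{equation}\label{eq:trans}
u_h(n)\sim\frac{e^h}{(1-e^h)^2}\,K(n),\qquad n\to\infty.
\end{equation}

Third, the mass function of an aperiodic renewal with finite mean converges to a positive limit and has bounded variation \cite{EFP}. Since $\hK(1)>0$, this gives
\begin{equation}\label{eq:bv}
\inf_{n\ge0}\hu(n)>0,\qquad\sum_{n\in\mathbb Z}|\hu(n)-\hu(n-1)|<\infty .
\end{equation}

The next lemma is applied to $S$, and also to $\tau$ with $V$ in place of $M$.

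\begin{lemma}\label{lem:ren}
Let $S$ be any recurrent renewal process on the integers with $S_0=0$, and let $M(x)=x/\bE[S_1\wedge x]$ for $x\ge1$. Then $M$ is non-decreasing, $1\le M(x)\le x$ and $M(2x)\le2M(x)$. Moreover,
\[
\frac1{2M(x)}\le1-\bE e^{-S_1/x}\le\frac1{M(x)},\qquad \bP(S_k\ge x)\le\frac k{M(x)},\qquad\bP(S_k\le x)\le e^{1-k/(2M(x))}.
\]
\end{lemma}

\begin{proof}
The properties of $M$ are immediate. The first estimate follows from $\frac12(t\wedge1)\le1-e^{-t}\le t\wedge1$. The second is Markov's inequality for the sum of the increments truncated at $x$. The third follows from the first and from $\bP(S_k\le x)\le e\,(\bE e^{-S_1/x})^k$.
\end{proof}

\begin{lemma}\label{lem:sector}
If $\alpha<1$, then $|\im\tilde K(s)|\le C\re(1-\tilde K(s))$ for all $|s|\le1$.
\end{lemma}

\begin{proof}
Write $s=re^{i\theta}$ with $|\theta|\le\pi$. We have
\[
|\im\tilde K(s)|\le\rE[1\wedge|\theta|\tau_1],\qquad \re(1-\tilde K(s))\ge\tfrac12\rE[1-\cos\theta\tau_1].
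\]
As $\theta\to0$, the first expectation is of order $K(\lfloor1/|\theta|\rfloor)/|\theta|$. The second is at least of this order, as one sees by restricting to $1\le|\theta|\tau_1\le2$. Away from $\theta=0$, the second expectation is bounded below, by aperiodicity.
\end{proof}

\end{document}
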